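\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Constructive Arboricity in Almost-Quadratic Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has arboricity at most $k$ if its edges can be split into $k$ forests. Gholami et al.\ recently showed that the arboricity of a simple graph with $n$ vertices and $m$ edges, together with an optimal partition, can be found in $\min\{n^{2+o(1)},m^{4/3+o(1)}\}$ time. We give a short proof of this theorem, with a deterministic algorithm.

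Two arguments replace the two long parts of the original proof. A greedy load-balancing rule makes the conversion of pseudoforests into forests unnecessary. Adding a vertex to a forest partition becomes a minimum-cost assignment problem, whose correctness follows from two exchanges.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a simple undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, and let $e(X)$ count the edges with both ends in $X\subseteq V$. A \emph{$k$-forest partition} gives every edge a color in $[k]=\{1,\ldots,k\}$ so that no cycle is monochromatic. The least $k$ for which one exists is the \emph{arboricity} $a(G)$. Nash-Williams~\cite{NW} proved that
\[
  a(G)=\max_{X\subseteq V,\ |X|\ge 2}\left\lceil\frac{e(X)}{|X|-1}\right\rceil .
\]

An optimal partition can be found in polynomial time by matroid partitioning~\cite{Edm65,GW}, and for many years the best bound was Gabow's $O(m^{3/2}\log(n^2/m))$~\cite{Gab98}. Gholami, Hajiaghayi, JafariRaviz, Kaviani, Mohammadkhani, and Shahrezaei~\cite{GHJa} lowered it to $\min\{n^{2+o(1)},m^{4/3+o(1)}\}$. Most of their proof concerns two subroutines. One turns an orientation with outdegrees at most $k$ into $k+1$ forests, through a refined analysis of the pseudoforest conversion of Blumenstock and Fischer~\cite{BF}. The other, \emph{star insertion}, adds one vertex to a forest partition by shifting colors along the paths of a minimum-cost flow.

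Later work reaches $m^{1+o(1)}$ time, even on multigraphs, with more machinery. The same authors~\cite{GHJb} combine a stronger form of star insertion with a recursive contraction scheme and a procedure that destroys all dense subgraphs by deleting few vertices. Fleischmann, Saranurak, Wang, and Zhou~\cite{FSWZ} give a randomized algorithm that extends the tree sampling of~\cite{FLSW}. It uses flow rounding, the isolation lemma, the matroid intersection polytope, and an earlier algorithm for packing $O(\log n)$ trees. Both papers also report an independent randomized algorithm of Terao.

Our aim is a short proof of the main theorem of~\cite{GHJa}. We do not reprove the faster bounds.

\subsection{Main results}

\begin{theorem}[Constructive arboricity {\cite[Theorem 1]{GHJa}}]
\label{thm:main}
There is a deterministic algorithm that, given a simple graph $G$ with $n$ vertices and $m$ edges, computes $a(G)$ and an $a(G)$-forest partition in time
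\[
  \min\{n^{2+o(1)},\,m^{4/3+o(1)}\}.
\]
\end{theorem}

We keep the outline of~\cite{GHJa}. To test a value $k$, first peel off the vertices of degree at most $k$. If $k$ is small, a classical algorithm of Gabow~\cite{Gab95} is fast enough. If $k$ is large, delete about $n/k$ vertices, partition the rest, and put the deleted vertices back one at a time. The only results we quote are Gabow's algorithm, with Edmonds' criterion for its success, and almost-linear minimum-cost flow. The original proof quotes these too.

What changes is the two subroutines. Throughout, $L(n)=\lceil 2\log_2 n\rceil$, and an orientation is \emph{$q$-out} if all its outdegrees are at most $q$.

\paragraph{\textsc{GreedyForests} Algorithm}
The outline does not need a partition with just one extra forest. It tolerates $O(\log n)$ extra forests if we delete a logarithmic factor more vertices, and that much can be achieved greedily.

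\begin{theorem}[Additive-logarithmic partition]
\label{thm:greedy}
From a $q$-out orientation of a simple $n$-vertex graph, where $1\le q<n$, a $(q+2L(n))$-forest partition can be computed in $O(nq\log n)$ time.
\end{theorem}

As in~\cite[Section 3.1]{GHJa}, each vertex of maximum outdegree tries to pick an arc that leaves its current tree. Our addition is that a vertex that cannot do so discards the arc whose head has received the fewest discarded arcs. This rule and the exponential potential that analyzes it are familiar from online load balancing~\cite{ANR,AAFPW}. No edge is ever recolored, so the conversion of~\cite{BF}, with its surplus graph, color swaps, cycle exchanges, and link-cut trees, is not needed.

\paragraph{\textsc{StarAssignment} Algorithm}
The second subroutine has the same guarantee as in~\cite{GHJa}.

\begin{theorem}[Star insertion]
\label{thm:star}
Let $r$ be a vertex of a simple graph $H$ with $n$ vertices and $m$ edges. From a $k$-forest partition of $H-r$, one can compute a $k$-forest partition of $H$, or conclude that there is none, in $(m+nk)^{1+o(1)}$ time.
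\end{theorem}

The idea of excluding cycles by costs that depend on tree depth is due to~\cite{GHJa}. In~\cite{GHJb} a flow chooses a tail for each edge, a separate step recovers the colors, and reversing a monochromatic cycle is shown to lower the cost. We instead assign edges directly to vertex--color pairs, which resemble the colored pebbles of Streinu and Theran~\cite{ST}. The costs are chosen so that every cheapest assignment is already a forest partition. There are no color shifts to track, no colors to recover, and no minimum cut to analyze.

\section{Preliminaries}
\label{sec:prelim}

The input graph is given by its list of edges, so we assume it has no isolated vertices. All algorithms are deterministic. An arc $v\to u$ has \emph{tail} $v$ and \emph{head} $u$. When we call a set of arcs a forest or a tree, we ignore directions. In a rooted tree, each edge has a \emph{parent end}, nearer the root, and a \emph{child end}.

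These are the two results we quote.

\begin{proposition}[Minimum-cost flow {\cite[Theorem 1.1]{BCK}}]
\label{prop:flow}
In a network with $p$ arcs whose capacities and costs are nonnegative integers polynomially bounded in $p$, an integral minimum-cost maximum $s$--$t$ flow can be computed in $p^{1+o(1)}$ time.
\end{proposition}

\begin{proposition}[Edmonds~\cite{Edm73}; Gabow~\cite{Gab95}]
\label{prop:gabow}
Let $D$ be a directed multigraph with $n$ vertices, $p$ arcs, and a root $z$, and let $k\ge1$. In $O(k(p+kn)\log n)$ time, one can either find $k$ arc-disjoint spanning trees of $D$, or conclude that fewer than $k$ arcs leave some nonempty set $X\subseteq V(D)\setminus\{z\}$.
\end{proposition}

We also use two standard facts. The first goes back to Picard and Queyranne~\cite{PQ}.

\begin{lemma}[Orientation]
\label{lem:orient}
Given $k\le n$, in $(n+m)^{1+o(1)}$ time one can find a $k$-out orientation of $G$ or conclude that $a(G)>k$.
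\end{lemma}
\begin{proof}
Let each edge supply one unit of flow, which may go to either endpoint, and let each vertex absorb at most $k$ units. Reading the receiving endpoint as the tail, the integral flows of value $m$ are exactly the $k$-out orientations. Proposition~\ref{prop:flow} finds one if it exists. If $a(G)\le k$, one does exist: root all trees of a $k$-forest partition and direct each edge from child to parent.
\end{proof}

The \emph{core} of $G$ for threshold $k$ is the graph that remains after vertices of current degree at most $k$ are deleted for as long as possible.

\begin{lemma}[Peeling]
\label{lem:peel}
The core for threshold $k$ can be computed in $O(n+m)$ time. Any $k$-forest partition of it extends to one of $G$ in $O(n+m)$ time.
\end{lemma}
\begin{proof}
To compute the core, maintain the degrees and a queue of deletable vertices. To extend a partition, put the vertices back in reverse order. Each brings at most $k$ edges, and we give these distinct colors, so no monochromatic cycle appears.
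\end{proof}

\section{A greedy additive-logarithmic algorithm}
\label{sec:greedy}

This section proves Theorem~\ref{thm:greedy}. Algorithm~\ref{alg:greedy} builds one forest per round and collects discarded arcs in a set $Y$. An arc is \emph{unused} until it joins a forest or $Y$. The \emph{load} $\ell(u)$ is the current number of arcs of $Y$ with head $u$.

\begin{algorithm}[H]
\caption{\textsc{GreedyForests}}
\label{alg:greedy}
\KwIn{A $q$-out orientation of a simple graph $(V,E)$}
\KwOut{A partition of $E$ into forests $F_1,\ldots,F_q$ and a set $Y$}
$Y\gets\varnothing$\;
\For{$d=q,q-1,\ldots,1$}{
  $F_d\gets\varnothing$, and $W\gets$ the vertices with exactly $d$ unused outgoing arcs\;
  \While{$W\ne\varnothing$}{
    Remove from $W$ a vertex $v$ whose component $T$ in $(V,F_d)$ is smallest\;
    \eIf{some unused arc $v\to u$ has $u\notin T$}{
      Add the first such arc to $F_d$\;
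    }{
      Call $v$ \emph{stuck}, and add to $Y$ an unused arc $v\to u$ with $\ell(u)$ minimum\;
    }
  }
}
\end{algorithm}

Each vertex of $W$ uses exactly one of its outgoing arcs. By induction, every vertex has at most $d-1$ unused outgoing arcs after round $d$, so the output partitions $E$. Each $F_d$ is a forest, because every arc added to it joins two components.

A tree of $F_d$ with $t$ vertices has $t-1$ arcs, and these have distinct tails. So it has exactly one vertex with no outgoing arc in $F_d$, which we call its \emph{root}. The vertices still in $W$ are roots, and so are the vertices that got stuck in round $d$.

\subsection{Bounding the loads}

\begin{lemma}[Small loads]
\label{lem:load}
If $q<n$, then Algorithm~\ref{alg:greedy} ends with $\ell(u)\le L(n)$ for every vertex $u$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_{u\in V}2^{\ell(u)}$, which is initially $n$. Fix a round $d$. For each vertex $v$ that gets stuck in it, let $S_v$ be the set of heads of its unused outgoing arcs at that moment. The graph is simple, so $|S_v|=d$. From then until the round ends, $S_v$ lies in the tree with root $v$. Hence the sets $S_v$ are pairwise disjoint.

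In particular, when $v$ gets stuck, the loads in $S_v$ still have their values from the start of the round. Its discarded arc raises $\Phi$ by
\[
  \min_{u\in S_v}2^{\ell(u)}\le\frac1d\sum_{u\in S_v}2^{\ell(u)} .
\]
Summing over the disjoint sets $S_v$, the round multiplies $\Phi$ by at most $1+1/d$. At the end,
\[
  2^{\ell(u)}\le\Phi\le n\prod_{d=1}^{q}\frac{d+1}{d}=n(q+1)\le n^2 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:greedy}}

\begin{proof}
Run Algorithm~\ref{alg:greedy} and put $L=L(n)$. By Lemma~\ref{lem:load}, any set $X$ spans at most $L|X|$ edges of $Y$. So every nonempty subgraph of $(V,Y)$ has a vertex of degree at most $2L$, and the core of $(V,Y)$ for threshold $2L$ is empty. Lemma~\ref{lem:peel} splits $Y$ into $2L$ forests in $O(nq)$ time, giving $q+2L$ forests in all.

It remains to carry out a round in $O(n\log n)$ time. The vertices of $W$ lie in different trees, so when $|W|=t$ the chosen tree $T$ has at most $n/t$ vertices. The arcs out of $v$ have distinct heads, so we inspect at most $|T|$ of them before one leaves $T$ or none remain. A round therefore inspects at most $\sum_{t\le n}n/t=O(n\log n)$ arcs.

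Label each vertex with its tree, and relabel the smaller tree at each merge. Store the size and root of each tree, and keep $W$ in a heap ordered by tree size. A merge changes at most one key, so this bookkeeping also takes $O(n\log n)$ time per round.
\end{proof}

\section{Star insertion by assignment}
\label{sec:star}

This section proves Theorem~\ref{thm:star}. Let $F_1,\ldots,F_k$ be the given forests of $H-r$. We call their edges \emph{old} and the edges at $r$ \emph{new}. Root every tree arbitrarily, and let $h_j(v)<n$ be the depth of $v$ in $F_j$.

\subsection{Assigning edges to slots}

\begin{definition}[Assignment]
A \emph{slot} is a pair $(v,i)$ with $v\in V(H)\setminus\{r\}$ and $i\in[k]$. An \emph{assignment} places each edge of $H$ in a slot $(v,i)$, where $v$ is one of its endpoints, with at most one edge per slot. The edge then \emph{sits at} $v$ and has \emph{color} $i$. An edge of $F_j$ is \emph{recolored} if its color is not $j$.
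\end{definition}

\begin{definition}[Cost]
\label{def:cost}
A recolored edge $e\in F_j$ that sits at $v$ pays
\[
  w(e,v)=
  \begin{cases}
    2(n-h_j(v))   & \text{if $v$ is the parent end of $e$,}\\
    2(n-h_j(v))+1 & \text{if $v$ is the child end of $e$.}
  \end{cases}
\]
All other edges, old or new, pay nothing. The \emph{cost} of an assignment is the total payment.
\end{definition}

Parent and child ends always refer to the given forests. The prices $w(e,v)$ are positive and have two properties.
\begin{itemize}
\item[(P1)] If $e,f\in F_j$, and $v$ is the child end of $e$ and the parent end of $f$, then $w(f,v)=w(e,v)-1$.
\item[(P2)] If $e\in F_j$ has child end $v$ and parent end $u$, then $w(e,v)=w(e,u)-1$, since $h_j(v)=h_j(u)+1$.
\end{itemize}

\begin{lemma}[Cheapest assignments are forest partitions]
\label{lem:acyclic}
In a minimum-cost assignment, every recolored edge sits at its parent end, and no cycle is monochromatic.
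\end{lemma}
\begin{proof}
\emph{Exchange at a vertex.} Suppose that $e\in F_j$ occupies $(v,i)$, where $i\ne j$ and $v$ is the child end of $e$. Swap the contents of the slots $(v,i)$ and $(v,j)$. The edge $e$ saves $w(e,v)>0$. If $(v,j)$ held an edge $f$, there are three cases.
\begin{itemize}
\item If $f$ is new, it still pays nothing.
\item If $f$ is old and $f\notin F_j$, it was already paying $w(f,v)$, and now pays at most that.
\item If $f\in F_j$, then $v$ is its parent end, because $e$ is the only edge of $F_j$ with child end $v$. By (P1), $f$ now pays $w(e,v)-1$.
\end{itemize}
The cost falls in every case, a contradiction. This proves the first claim.

\emph{Exchange around a cycle.} Suppose that $C$ is a cycle of color $i$. Its edges sit at distinct vertices of $C$, and it has as many edges as vertices. So each vertex of $C$ holds exactly one of its two edges on $C$. Since $r$ has no slots, $C$ avoids $r$ and all its edges are old.

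Move every edge of $C$ to the slot of color $i$ at its other endpoint. Each vertex of $C$ now holds the other of its two edges, so this is again an assignment. The edges of $C\cap F_i$ still pay nothing. Every other edge of $C$ is recolored, so it moves from its parent end to its child end and saves $1$ by (P2). There is at least one such edge, because $F_i$ is a forest. The cost falls again, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

\begin{proof}
If $H$ has a $k$-forest partition, then it has an assignment. Indeed, root the trees of that partition so that $r$ is a root in every color, and place each edge in the slot of its color at the endpoint farther from the root. So \textsc{StarAssignment} may answer \textsc{No} when there is no assignment. Otherwise it returns the colors of a minimum-cost assignment, which form a $k$-forest partition by Lemma~\ref{lem:acyclic}.

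To find such an assignment, build a network with a source $s$, a sink $t$, and a node for each edge, each vertex $v\neq r$, and each slot. It has the following $O(m+nk)$ arcs, all of capacity one.
\[
\begin{array}{l|l|c}
  \text{arcs} & \text{present for} & \text{cost}\\ \hline
  s\to e & \text{each edge } e & 0\\
  e\to v & \text{each new edge } e=rv & 0\\
  e\to v & \text{each old edge $e$ and endpoint $v$} & w(e,v)\\
  e\to (v,j) & \text{each $e\in F_j$ and endpoint $v$} & 0\\
  v\to(v,i)\text{ and }(v,i)\to t & \text{each slot } (v,i) & 0
\end{array}
\]
An assignment gives a flow of value $m$ with the same cost: an old edge that keeps its color goes straight to its slot, and any other edge goes through the vertex at which it sits. Conversely, the network is acyclic, so an integral flow of value $m$ splits in linear time into $m$ arc-disjoint paths. These lead the edges to distinct slots at their endpoints, and no edge pays more than the cost of its path.

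Hence one call to Proposition~\ref{prop:flow} finds a minimum-cost assignment or shows that there is no assignment. It takes $(m+nk)^{1+o(1)}$ time.
\end{proof}

\section{Two tests for a $k$-forest partition}
\label{sec:exact}

In this section $G$ is a simple $n$-vertex graph with a given $k$-out orientation, so $m\le nk$. To \emph{test} $k$ means to find a $k$-forest partition of $G$ or conclude that there is none. Both tests below follow~\cite[Section 5]{GHJa}, except that the first lowers the maximum outdegree by $2L(n)$ instead of by one.

\subsection{Large $k$: deleting and reinserting}

\begin{lemma}[Test for large $k$]
\label{lem:large}
If $4L(n)\le k<n$, then $k$ can be tested in $n^{2+o(1)}$ time.
\end{lemma}
\begin{proof}
Put $q=k-2L(n)$, so that $q\ge k/2$. While the current maximum outdegree $\Delta$ exceeds $q$, delete a vertex with the most in-neighbors of outdegree $\Delta$. Each such vertex is found from scratch in $O(nk)$ time. Let $R$ be the set of deleted vertices.

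If $b$ vertices have outdegree $\Delta$, then some vertex receives at least $b\Delta/n\ge bk/(2n)$ of their arcs. These arcs have distinct tails, so the deletion multiplies $b$ by at most $1-k/(2n)$. Since $b\le n$, the value $\Delta$ drops within $(2n/k)\ln n+1$ deletions. It has to drop at most $2L(n)$ times, and so
\[
  |R|=O\Big(\frac nk\log^2 n\Big).
\]

The orientation of $G-R$ is $q$-out. Theorem~\ref{thm:greedy}, applied with the vertices of $R$ kept as isolated vertices, splits $G-R$ into $q+2L(n)=k$ forests. Now add the vertices of $R$ back one at a time using Theorem~\ref{thm:star}. If an insertion fails, a subgraph of $G$ has no $k$-forest partition, and neither does $G$. Otherwise we obtain one for $G$. The total time is
\[
  O(nk\log n)+|R|\cdot(nk)^{1+o(1)}\le n^{2+o(1)}. \qedhere
\]
\end{proof}

\subsection{Small $k$: adding a root}

\begin{lemma}[Test for small $k$]
\label{lem:small}
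Any $k\ge1$ can be tested in $O(nk^2\log n)$ time.
\end{lemma}
\begin{proof}
Add a root $z$, and add parallel arcs into $z$ until every vertex of $V$ has outdegree exactly $k$. The result has $n+1$ vertices and $nk$ arcs. Apply Proposition~\ref{prop:gabow} to it.

If we obtain $k$ arc-disjoint spanning trees, they use all $nk$ arcs, and removing $z$ leaves a $k$-forest partition of $G$. Otherwise fewer than $k$ arcs leave some nonempty $X\subseteq V$. The number of arcs leaving $X$ is $k|X|-e(X)$, so $e(X)>k(|X|-1)$. This is more than $k$ forests on $X$ can hold.
\end{proof}

\section{The complete algorithm}
\label{sec:full}

Algorithm~\ref{alg:test} passes to the core and chooses between the two tests.

\begin{algorithm}[H]
\caption{\textsc{Test}$(G,k)$}
\label{alg:test}
\KwIn{A simple graph $G$ and an integer $k$ with $1\le k\le n$}
\KwOut{A $k$-forest partition of $G$, or \textsc{No} if there is none}
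$Q\gets$ the core of $G$ for threshold $k$, and $N\gets|V(Q)|$\;
\If{$N>0$}{
  Find a $k$-out orientation of $Q$ by Lemma~\ref{lem:orient}, and return \textsc{No} if this fails\;
  Test $k$ on $Q$ by Lemma~\ref{lem:small} if $k\le\max\{\sqrt N,4L(N)\}$, and by Lemma~\ref{lem:large} otherwise\;
  Return \textsc{No} if $Q$ has no $k$-forest partition\;
}
Extend the partition of $Q$ to $G$ by Lemma~\ref{lem:peel}, and return it\;
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $m=0$, then $a(G)=0$. Otherwise $1\le a(G)\le n$, and binary search finds $a(G)$ and an optimal partition with $O(\log n)$ calls to Algorithm~\ref{alg:test}. Since $n\le 2m$, this factor is absorbed by both claimed bounds. So it suffices to analyze one call.

A nonempty core $Q$ is simple and has minimum degree greater than $k$. Therefore
\[
  k<N\le n\qquad\text{and}\qquad Nk\le 2m .
\]
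In particular, the hypothesis of Lemma~\ref{lem:large} holds whenever that lemma is used. An answer \textsc{No} is correct because $Q$ is a subgraph of $G$, and any other answer is correct by Lemma~\ref{lem:peel}.

Peeling, orienting, and extending take $m^{1+o(1)}$ time, which is within both bounds. For the test on $Q$ there are two cases.
\begin{itemize}
\item If Lemma~\ref{lem:small} is used, the time is $O(Nk^2\log N)$ and $k=O(\sqrt N)$. Then $Nk^2=O(N^2)$. Also $k^3=O(Nk)$, so $Nk^2=O((Nk)^{4/3})$.
\item If Lemma~\ref{lem:large} is used, the time is $N^{2+o(1)}$ and $k>\sqrt N$. Then $N^2\le(Nk)^{4/3}$.
\end{itemize}
In both cases the time is at most
\[
  N^{o(1)}\cdot\min\{N^2,(Nk)^{4/3}\}\le\min\{n^{2+o(1)},\,m^{4/3+o(1)}\}. \qedhere
\]
\end{proof}

\begin{corollary}[Dense graphs]
On simple graphs with $m=\Theta(n^2)$, an optimal forest partition can be computed in $m^{1+o(1)}$ time.
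\end{corollary}

\section*{AI methodology}
The proofs and text of this paper were produced by an AI model. They have not been refereed or formally verified.

\end{document}
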